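\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{A decreasing $G$ forces cosmic acceleration in a generalized Rastall theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Rastall theory (GRT) has been proposed as a common origin
for a decreasing gravitational coupling $G$ and for the accelerated
universe. We show that, with the definition of $G$ used so far, dust cannot
accelerate while $G>0$. We therefore define $G$ through Dirac's ratio of
electric to gravitational forces, and let the non-minimal coupling act on
rest masses. Among the local rate laws for the masses, we find all those
free of a short-wavelength catastrophe. They suppress $\dot G/G$ in dense
matter and, for a uniform initial coupling, follow from a covariant action.
The resulting theory realizes every smooth, positive, non-increasing profile
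of $G$. Any decrease of $G$, however small, then forces a flat dust universe
with initially vanishing coupling to accelerate. We also classify the flat
big-bang solutions that obey $G\propto t^{-1}$ exactly. There are three, and
one of them starts as Dirac's universe and passes once from deceleration to
permanent acceleration.
\end{abstract}
\maketitle

\section{Introduction}\label{Intr}

Dirac's large number hypothesis~\cite{dir} ties the force ratio
\begin{equation}\label{LN}
{\rm LN}_1=\frac{e^2}{4\pi\epsilon_0Gm_pm_e}
\end{equation}
to the age $t$ of the universe, measured by atomic clocks. It leads to
$G\propto t^{-1}$ and, in Dirac's cosmology of 1938, to the decelerating
scale factor $a\propto t^{1/3}$. Only the dimensionless number~(\ref{LN}) is
observable. Its growth appears as a decrease of $G$ in atomic units, and as
a decrease of the particle masses in gravitational
units~\cite{dicke,dir73}. Observational limits are reviewed in
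Ref.~\cite{uzan}.

A variation of this kind calls for a new field or for a change of the
ordinary conservation law (OCL). Rastall's theory~\cite{ras} makes the second
choice, and GRT~\cite{mor1} allows its non-minimal coupling $\lambda$ to
vary. Moradpour, Shabani, Ziaie and Sharma~\cite{src} read a variable $G$ off
the Newtonian limit of GRT. On the basis of examples, they argued that the
profile of $G$ and the coupling determine each other, compatibly with the
present acceleration. Polytropic and Chaplygin fluids were later examined in
the same setting~\cite{shab}. Ref.~\cite{src} gives no local evolution law
for $G$ and leaves stability open. Its accelerating examples use exotic
matter or a $G$ that changes sign. Outside GRT, an accelerating Dirac
cosmology has been built from a modified Einstein action with matter
creation~\cite{shao}.

Several known ideas enter what follows. Rastall-type equations are Einstein's
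equations with a rearranged source~\cite{vis}, so their content depends on
the law assumed for matter~\cite{nog}. Energy lost by matter can accumulate
as a cosmological term~\cite{jos}, and a varying vacuum energy can be
balanced by varying masses~\cite{fri}. Rest mass may be treated as the
momentum conjugate to proper time~\cite{green}, and constants may depend on
clocks of this type~\cite{mag}. Dust with a potential for its proper time is
known as mimetic matter~\cite{lim,cmv}, or as the geodesic interacting
vacuum~\cite{wands}. Perturbations have been studied for that
model~\cite{bor} and for a transfer potential proportional to the
density~\cite{ces}. Recent work includes the reconstruction of homogeneous
transfer laws~\cite{gom} and actions for Rastall gravity with constant
$\lambda$~\cite{pai}.

Here we strengthen the claim of Ref.~\cite{src} from compatibility in
examples to an implication that holds for all profiles. We show that $i$) the
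claim requires a different definition of $G$; $ii$) with Dirac's own
definition, good behavior at short wavelengths fixes the form of the
coupling within the class of local rate laws; $iii$) every decreasing
profile is then realized, and forces acceleration if the coupling is
initially non-negative; and $iv$) the big-bang solutions with
$G\propto t^{-\sigma}$, $0<\sigma<2$, can be classified completely. To our
knowledge these four results are new. They are derived in
Sects.~\ref{sec2}--\ref{sec5}, in this order, and Sect.~\ref{sec6} discusses
their limits. We use $c=\hbar=1$ and the signature $(-+++)$.

\section{Generalized Rastall theory and its Newtonian coefficient}\label{sec2}

With $U\equiv\lambda R$ and a constant $\kappa$, the equations of GRT
are~\cite{mor1}
\begin{equation}\label{grt}
G_{\mu\nu}+\kappa Ug_{\mu\nu}=\kappa T_{\mu\nu},\qquad
\nabla_\mu T^{\mu\nu}=\nabla^\nu U .
\end{equation}
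Ref.~\cite{src} identifies the gravitational coupling with the coefficient
$G_N$ defined, for $\kappa\lambda\neq1/4$, by
\begin{equation}\label{GN}
4\pi G_N=\frac{\kappa}{4\kappa\lambda-1}\Big(3\kappa\lambda-\frac12\Big).
\end{equation}
The trace of Eq.~(\ref{grt}) is $R=\kappa T/(4\kappa\lambda-1)$, so the field
equations can be written as
\begin{equation}
R_{\mu\nu}=\kappa T_{\mu\nu}+(4\pi G_N-\kappa)Tg_{\mu\nu}.
\end{equation}
Consider a perfect fluid with four-velocity $u^\mu$ in an FLRW metric of any
spatial curvature, with scale factor $b$. A dot stands for
$u^\mu\nabla_\mu$. Contraction with $u^\mu u^\nu$ gives
\begin{equation}\label{nogo}
-3\,\frac{\ddot b}{b}=4\pi G_N(\rho-3p)+3\kappa p .
\end{equation}
Hence, \emph{for every choice of $\lambda$ and $\kappa$, dust of positive
density accelerates if and only if $G_N<0$}. If $\kappa>0$ and $G_N\geq0$,
no fluid with $0\leq p\leq\rho/3$ can accelerate.

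This affects both dust examples in Sects.~IV and V of Ref.~\cite{src}. The
one with $G_N$ a positive power of $1+z$ accelerates only for $\rho<0$. For
the one with $\lambda R$ a power of the Hubble rate, Eq.~(\ref{nogo}) makes
the deceleration parameter exactly half of the density parameter defined
there. The value $\Omega_0=0.049$ therefore gives $q_0=+0.0245$.

Moreover, $G_N$ need not be the coupling measured by forces. For constant
$U$ the theory is general relativity with a cosmological constant, and
${\rm LN}_1$ does not vary. Yet for dust Eq.~(\ref{GN}) gives
$8\pi G_N=\kappa(1-2U/\rho)$, which varies and, for $U>0$, changes sign. For
these two reasons we return to Eq.~(\ref{LN}).

\section{Dirac's number, a model for running $G$, and the form of
$\lambda$}\label{sec3}

Let $\kappa=8\pi G_0>0$, and let the source be dust with a conserved particle
number,
\begin{equation}
T^{\mu\nu}=\rho u^\mu u^\nu,\qquad \rho=mn,\qquad \dot n=-n\theta ,
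\end{equation}
where $\theta=\nabla_\mu u^\mu$. The mass $m$ is measured in units of its
present cosmic value, which is absorbed in $n$. The projections of
Eq.~(\ref{grt}) along and across the flow are
\begin{equation}\label{bal}
n\dot m=-\dot U,\qquad \rho\dot u_\mu=D_\mu U ,
\end{equation}
where $D_\mu$ is the gradient orthogonal to $u^\mu$. The violation of OCL is
thus a change of rest mass.

Our physical assumption is that all rest masses change by the common factor
$m$, while $e$ stays fixed. Then ${\rm LN}_1\propto m^{-2}$. Atomic clocks and
rods measure the metric $m^2g_{\mu\nu}$~\cite{dicke}, in which the masses are
constant and
\begin{equation}\label{G}
G=G_0m^2 .
\end{equation}

For a flat FLRW metric $g_{\mu\nu}$, with proper time $\tau$, Hubble rate
$h=\dot b/b$ and $b=1$ today, the field equations are
\begin{equation}\label{fr}
3h^2=\kappa(\rho+U),\qquad \dot h=-\frac{\kappa\rho}{2},\qquad
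\rho=\frac{\rho_0m}{b^3}.
\end{equation}
The time, scale factor and Hubble rate in atomic units are
\begin{equation}\label{atom}
dt=m\,d\tau,\qquad a=mb,\qquad H=\frac hm+\ell ,
\end{equation}
with $\ell\equiv\frac12\,d\ln G/dt$. In these units the density is
$\rho/m^4=\rho_0/a^3$, and the deceleration parameter is
$q=-1-H^{-2}dH/dt$.

\subsection{Admissible laws}

One more equation is needed to close GRT. Since Dirac's hypothesis refers to
the age of the universe, we let each fluid element carry its proper age
$\tau$. We consider all laws in which the rate of change of the mass is a
function of the local state,
\begin{equation}\label{law}
\dot U=-n\dot m=B(n,m,U,\tau),\qquad \dot\tau=1 .
\end{equation}
Here $B$ is smooth on the domain $n>0$, $m>0$, $mn+U>0$. Each point of this
domain lies on an expanding solution of Eqs.~(\ref{fr}) and~(\ref{law}).

We call a law \emph{admissible} if, on each such solution and each compact
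time interval, scalar perturbations of wave number $k\geq1$ are amplified by
at most a constant times a power of $k$. If this fails, no finite number of
derivatives of the initial data controls the solution, and the linearized
initial value problem is ill posed.

We work on slices orthogonal to the flow, with lapse $1+\alpha$, and put
$\nu=\delta n/n$ and $\vartheta=\delta\theta$. On a perturbation, a dot
denotes the derivative with respect to background time. For any scalar $Z$,
the perturbation of $u^\mu\partial_\mu Z$ is
$(\delta Z)^{\displaystyle\cdot}-\alpha\dot Z$. The second of
Eqs.~(\ref{bal}) gives $\alpha=\delta U/\rho$. Number conservation, the
Raychaudhuri equation with $R_{\mu\nu}u^\mu u^\nu=\kappa(\rho/2-U)$, and
Eq.~(\ref{law}) then give
\begin{align}
\dot\nu&=-\vartheta-3h\alpha,\nonumber\\
\dot\vartheta&=-2h\vartheta-\frac{k^2}{b^2}\alpha
-\frac\kappa2(\rho\nu+n\,\delta m+\delta U),\nonumber\\
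(\delta U)^{\displaystyle\cdot}&=\delta B+B\alpha,\label{pert}\\
(\delta m)^{\displaystyle\cdot}&=[B(\nu-\alpha)-\delta B]/n,\nonumber\\
(\delta\tau)^{\displaystyle\cdot}&=\alpha ,\nonumber
\end{align}
where $\delta B=nB_n\nu+B_m\delta m+B_U\delta U+B_\tau\delta\tau$ and
subscripts denote derivatives. Self-gravity is included. The total source in
Eq.~(\ref{grt}) is a perfect fluid with density $\rho+U$ and pressure $-U$.
For such a fluid and $k\neq0$, each solution of the comoving continuity and
Raychaudhuri equations determines a solution of the linearized Einstein
equations through the constraints~\cite{bard}.

We need one elementary estimate. Suppose that
\begin{equation}\label{sing}
\epsilon\dot X=[M(\tau)+O(\epsilon)]X ,
\end{equation}
where $M$ is a real continuous matrix and $M(\tau_1)$ has an eigenvalue with
positive real part. Choose $\gamma>0$ below that real part and different from
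the real parts of all the eigenvalues. Solve Lyapunov's equation on the
stable and unstable subspaces of $M(\tau_1)-\gamma$. This gives a symmetric
matrix $Q$, positive on the unstable subspace, such that
$Q(M-\gamma)+(M-\gamma)^TQ>0$ at $\tau_1$. The strict inequality persists for
$M+O(\epsilon)$ on a fixed interval $[\tau_1,\tau_2]$ when $\epsilon$ is
small. On that interval
\begin{equation}
\epsilon\,(X^TQX)^{\displaystyle\cdot}\geq2\gamma\,X^TQX .
\end{equation}
Fixed data with $X^TQX>0$ are therefore amplified by at least a constant
times $e^{\gamma(\tau_2-\tau_1)/\epsilon}$.

First, let $B_n\neq0$ at some point, and take the background through that
point. Set $\epsilon=k^{-2/3}$ and
$X=(\nu,\epsilon\vartheta,\delta U/\epsilon,\delta m,\delta\tau)$. Up to terms
$O(\epsilon)X$, Eqs.~(\ref{pert}) become
\begin{align}
&\epsilon\dot X_1=-X_2,\qquad \epsilon\dot X_2=-\frac{X_3}{\rho b^2},
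\label{X12}\\
&\epsilon\dot X_3=nB_nX_1+B_mX_4+B_\tau X_5,\nonumber\\
&\epsilon\dot X_4=\epsilon\dot X_5=0 .\nonumber
\end{align}
The nonzero eigenvalues obey $\omega^3=B_n/(mb^2)$. For either sign of $B_n$,
one of them has positive real part. The amplification is at least exponential
in $k^{2/3}$, and the law is not admissible.

Next, let $B_n\equiv0$, but $BB_m\neq0$ at some point. Set
$\epsilon=k^{-1/2}$ and
$X=(\nu,\epsilon\vartheta,\delta U/\epsilon^2,\delta m/\epsilon,
\delta\tau/\epsilon^2)$. To the same accuracy, the equations for $X_1$ and
$X_2$ are again Eqs.~(\ref{X12}), while
\begin{equation}
\epsilon\dot X_3=B_mX_4,\qquad \epsilon\dot X_4=\frac BnX_1,\qquad
\epsilon\dot X_5=0 .
\end{equation}
Now $\omega^4=BB_m/(n\rho b^2)$, which also has a root with positive real
part. The amplification is at least exponential in $k^{1/2}$.

In the remaining case $B_n\equiv0$ and $(B^2)_m\equiv0$, so $B=B(U,\tau)$ by
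continuity. The equations for $\delta U$ and $\delta\tau$ then close and do
not contain $k$. The other three have $k$-independent coefficients and a
source of order $1+k^2$, so the amplification is $O(k^2)$. We conclude that
\emph{the law~(\ref{law}) is admissible if and only if $B$ is independent of
$n$ and $m$}.

In particular, one cannot impose the same non-constant history $m(\tau)$ on
every particle, since this means $B=-n\,dm/d\tau$. For an admissible law, $U$
obeys the same ordinary differential equation on all worldlines. If $U$ is
uniform at one age, it follows that
\begin{equation}\label{lam}
U=V(\tau),\qquad \kappa\lambda=\frac{V}{\rho+4V},
\end{equation}
where we used $R=\kappa(\rho+4U)$. We adopt this coupling from now on.

\subsection{An action and the local rate of change}

Let $Y^1,Y^2,Y^3$ label the particles, and let
$J^\mu=\varepsilon^{\mu\alpha\beta\gamma}\partial_\alpha Y^1
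\partial_\beta Y^2\partial_\gamma Y^3\equiv\sqrt{-g}\,nu^\mu$ be their
identically conserved current. With $|J|^2=-g_{\mu\nu}J^\mu J^\nu$, consider
\begin{align}
S={}&\int d^4x\sqrt{-g}\,\Big[\frac{R}{2\kappa}-V(\tau)\Big]\nonumber\\
&+\int d^4x\;m\,\big(J^\mu\partial_\mu\tau-|J|\big).\label{act}
\end{align}
Variation of the metric gives Eq.~(\ref{grt}), with $U=V$ and
$T^{\mu\nu}=mnu^\mu u^\nu$. Variation of $m$ gives $\dot\tau=1$, and that of
$\tau$ gives $n\dot m=-V_\tau$. Variation of the labels gives
$u^\nu(\partial_\nu\pi_\mu-\partial_\mu\pi_\nu)=0$ for
$\pi_\mu=m(u_\mu+\partial_\mu\tau)=mD_\mu\tau$. Since $u^\mu\pi_\mu=0$, this
reads
\begin{equation}
{\cal L}_u\pi_\mu=m\dot u_\mu+\dot mD_\mu\tau=0 ,
\end{equation}
which is the second of Eqs.~(\ref{bal}). The theory thus follows from
Eq.~(\ref{act}).

If $\pi_\mu$ vanishes initially, it vanishes always. In that sector the flow
is geodesic, and the metric and $\rho$ obey the known equations of mimetic
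matter with a potential~\cite{lim,cmv}. There $\delta U=0$ on the comoving
slices, so the Poisson equation is
$b^{-2}\nabla^2\Phi=4\pi G_0\,\delta(mn)$. This confirms that $m$ is the
gravitating mass, as Eq.~(\ref{G}) requires.

The law $n\dot m=-V_\tau$ holds without linearization. Comparing any fluid
element with the cosmic background (barred) at the same age, we find
\begin{equation}\label{screen}
\frac{\dot G}{G}=-\frac{2V_\tau}{\rho}
=\frac{\bar\rho}{\rho}\,\frac{\dot{\bar G}}{\bar G}.
\end{equation}
\emph{Admissibility therefore implies that the variation of $G$ is
suppressed in dense matter.} For
$\bar\rho\approx3\times10^{-30}\,{\rm g\,cm^{-3}}$, a cosmic rate of
$10^{-10}\,{\rm yr}^{-1}$ becomes $3\times10^{-40}\,{\rm yr}^{-1}$ at the
density of water. For comparison, the lunar ranging limit is of order
$10^{-13}\,{\rm yr}^{-1}$~\cite{llr}. Eq.~(\ref{screen}) concerns dust, and
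does not replace a model of the solar system.

\section{From the $G$ profile to the accelerated universe}\label{sec4}

Let $G=G_0f(t)$, where $f$ is any smooth, positive, non-increasing function
on $[t_i,\infty)$. Take an expanding flat universe with $\rho_i>0$ and
$U_i\geq0$ at $t_i$. The choice $U_i=0$ means that there is initially neither
a non-minimal coupling nor a cosmological constant.

Since $f$ is bounded, $\tau=\tau_i+\int_{t_i}^tdt/\sqrt f$ ranges over
$[\tau_i,\infty)$, and $m=\sqrt f$ is a known function of $\tau$. The system
\begin{equation}\label{ode}
\dot b=hb,\qquad \dot h=-\frac{\kappa\rho_0m(\tau)}{2b^3},
\end{equation}
with $3h_i^2=\kappa(\rho_i+U_i)$, has a unique local solution. The first of
Eqs.~(\ref{fr}) forces us to set $V=3h^2/\kappa-\rho$. Differentiation gives
$\dot V=-3h\rho-\dot\rho=-n\dot m$. All the field equations are therefore
satisfied, and
\begin{equation}\label{V}
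V(\tau)=U_i-\int_{\tau_i}^{\tau}n\dot m\,d\tau .
\end{equation}

Thus $V$ is non-negative and non-decreasing. The rate $h$ cannot vanish,
because $3h^2\geq\kappa\rho>0$, and it decreases. Hence $0<h\leq h_i$, and the
solution exists for all $\tau\geq\tau_i$.

Suppose now that $f$ is not constant. Then $V(\tau_1)>0$ for some $\tau_1$,
and $h^2\geq\kappa V(\tau_1)/3$ from then on. Consequently
$h\to h_\infty>0$, the density decreases strictly to zero, and
$V\to3h_\infty^2/\kappa$. It follows that
\begin{equation}\label{acc}
\frac{\ddot b}{b}=\frac\kappa3\Big(V-\frac\rho2\Big)
\end{equation}
increases strictly to $h_\infty^2$. By Eq.~(\ref{lam}), $\kappa\lambda$ is
non-decreasing, lies in $[0,1/4)$, and tends to $1/4$.

The acceleration also occurs in atomic units. Eq.~(\ref{atom}) gives
\begin{equation}
mH=h+m\ell,\qquad
m^2\frac{dH}{dt}=\dot h-m\ell h+m^2\frac{d\ell}{dt}.
\end{equation}
Assume that the variation becomes slow,
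\begin{equation}\label{slow}
\ell\to0,\qquad d\ell/dt\to0\qquad(t\to\infty),
\end{equation}
as it does for every power of $t$. Since $m$ is bounded, $mH\to h_\infty$ and
$m^2dH/dt\to0$, so that $q\to-1$.

We have reached the main result. \emph{For given $\rho_i>0$ and $U_i\geq0$,
every smooth, positive, non-increasing $G(t)$ is realized for all $t\geq t_i$
by exactly one potential $V$, up to the origin of $\tau$. The density stays
positive and $\lambda$ stays finite. If $G$ is not constant, the expansion in
gravitational units eventually accelerates forever, with exactly one
transition when $U_i<\rho_i/2$. Under condition~(\ref{slow}), $q\to-1$ in
atomic units as well.}

The sign of the variation is essential. If $U_i=0$ and $G$ is non-decreasing,
then $V\leq0$ by Eq.~(\ref{V}), and $\ddot b<0$ by Eq.~(\ref{acc}). Among the
monotonic profiles with $U_i=0$, therefore, $b$ eventually accelerates
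\emph{if and only if} $G$ decreases somewhere.

Conversely, $V$ and the initial data determine $G$. By Eqs.~(\ref{fr}),
$\chi=b^{3/2}$ obeys the linear equation
$\ddot\chi=\frac34\kappa V\chi$, as in Ref.~\cite{cmv}, and then
$m=(3h^2/\kappa-V)b^3/\rho_0$.

\subsection{Profiles given in terms of redshift}

Let $f$ be given as a non-decreasing function of $z=1/a-1$, with $f(0)=1$,
and put $\beta=d\ln f/d\ln(1+z)$. Then $n=\rho_0m^3(1+z)^3$ and
$h=mH(1+\beta/2)$. The solution reduces to one quadrature,
\begin{align}
V(z)&=U_i+\frac{\rho_0}{4}\int_z^{z_i}(1+z')^3\,\frac{d(f^2)}{dz'}\,dz',
\label{Vz}\\
H^2(z)&=\frac{8\pi G_0}{3}\,
\frac{\rho_0f^2(1+z)^3+V(z)}{f\,(1+\beta/2)^2}.\label{Hz}
\end{align}

For the profile $f=(1+z)^s$, $s>0$, considered in Ref.~\cite{src}, we obtain
\begin{align}
H^2&=H_0^2\big[A(1+z)^{3+s}+(1-A)(1+z)^{-s}\big],\nonumber\\
q_0&=-1-\frac s2+\frac{3\Omega_m}{2+s},
\end{align}
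where $\Omega_m=8\pi G_0\rho_0/3H_0^2$ and $A=6\Omega_m/[(2+s)(3+2s)]$. Dust
of positive density now accelerates today whenever $\Omega_m<(2+s)^2/6$.

A very small change of $G$ can also be enough. Let $U_i=0$, and let $G$ be
constant for $z<z_1$. Eq.~(\ref{Vz}) gives
\begin{equation}
\frac{G_i^2}{G_0^2}-1\leq\frac{4}{(1+z_1)^3}\,\frac{V(0)}{\rho_0}.
\end{equation}
Take $1+z_1=100$, and adjust the size of the decrease so that
$V(0)/\rho_0=7/3$. The total change of $G$ is then below $5\times10^{-6}$,
and for $z<z_1$ the background is exactly flat $\Lambda$CDM with
$\Omega_m=0.3$.

\subsection{Perturbations at late times}

Admissibility concerns finite time intervals. To study the infinite future,
consider a non-constant profile that obeys Eq.~(\ref{slow}). In
Eqs.~(\ref{pert}) we now have $B=V_\tau=-n\dot m$ and
$\delta U=B\,\delta\tau$. Thus $\alpha=-\dot m\,\delta\tau/m$, and
$\delta\tau=C/m$ with a constant $C$.

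The gauge-invariant perturbations at equal age are
$\hat\nu=\nu+3h\,\delta\tau$ and $\hat\mu=\delta m-\dot m\,\delta\tau$. Put
$\Delta=m\hat\nu+\hat\mu$. Substitution into Eqs.~(\ref{pert}), with the help
of Eqs.~(\ref{fr}), gives
\begin{equation}
\dot{\hat\mu}=-\dot m\hat\nu,\qquad
\big(b^2\dot{\hat\nu}\big)^{\displaystyle\cdot}
=\frac{\kappa\rho_0}{2b}\Delta+k^2\alpha .
\end{equation}
In terms of $P=b^2\dot{\hat\nu}-k^2C/m$, these imply
\begin{equation}
\dot\Delta=\frac{mP+k^2C}{b^2},\qquad \dot P=\frac{\kappa\rho_0}{2b}\Delta .
\end{equation}
The mass is bounded and $b$ grows exponentially, so all coefficients are
integrable. By Gronwall's inequality $\Delta$ and $P$ are bounded, and hence
they converge. Since $\dot m/m=m\ell\to0$, the factor $1/m$ grows more slowly
than any exponential. Therefore $\dot{\hat\nu}=(P+k^2C/m)/b^2$ is also
integrable.

We conclude that, \emph{for every scalar mode with $k\neq0$, the number
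density contrast $\hat\nu$ and the mass perturbation $\hat\mu$ tend to finite
limits}. The relative perturbation $\delta G/G=2\hat\mu/m$ is bounded as well
if $G$ tends to a positive value. If $G\to0$, it can grow as $G^{-1/2}$.

\section{Dirac cosmological model}\label{sec5}

We finally impose $G=G_0(t/t_0)^{-\sigma}$, with $0<\sigma<2$, from the very
beginning. Dirac's law is $\sigma=1$. For $t$ to be the age of the universe,
we require the flat solution to exist for all small $t>0$, with $\rho>0$, and
to satisfy $a\to0$ as $t\to0$. No sign is assumed for $V$.

As in Sect.~\ref{sec4}, it is enough to solve Eqs.~(\ref{ode}) and set
$V=3h^2/\kappa-\rho$. Define
\begin{equation}
x=tH,\qquad y=\frac{4\pi G\rho_0t^2}{a^3},\qquad r=1+\frac\sigma2 ,
\end{equation}
and let a prime denote $d/dN$, with $N=\ln(t/t_0)$. Then
$h=m(x+\sigma/2)/t$ and $\kappa\rho=2m^2y/t^2$, so Eqs.~(\ref{ode}) become
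\begin{equation}\label{xy}
x'=r\Big(x+\frac\sigma2\Big)-y,\qquad y'=(2-\sigma-3x)\,y .
\end{equation}
The only fixed point with $y>0$ is
\begin{equation}
x_*=\frac{2-\sigma}{3},\qquad y_*=\frac{(2+\sigma)(4+\sigma)}{12}.
\end{equation}
For $\xi=\ln(y_*/y)$ we have $\xi'=3(x-x_*)$ and
$a^3\propto t^{2-\sigma}e^{\xi}$, and
\begin{equation}\label{xi}
\xi''=r\xi'+F(\xi),\qquad F(\xi)=3y_*\big(1-e^{-\xi}\big).
\end{equation}

We first show that $\xi$ can run monotonically to $-\infty$ only within a
finite range of $N$, in either direction of time. On such a stretch, regard
$E=\xi'^2/2$ as a function of $\zeta=-\xi$. Since $r\xi'\leq E+r^2/2$,
\begin{equation}\label{blow}
\frac{dE}{d\zeta}=-\xi''\geq3y_*(e^\zeta-1)-E-\frac{r^2}{2}.
\end{equation}
Multiplying by $e^\zeta$ and integrating gives $E\geq y_*e^\zeta$ for large
$\zeta$. The elapsed range $\int d\zeta/\sqrt{2E}$ is therefore finite.

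Now take a solution other than $\xi\equiv0$. At a critical point $\xi\neq0$
by uniqueness, and $\xi''=F(\xi)$ has the sign of $\xi$. Maxima are thus
negative and minima positive. A maximum cannot lie below an adjacent minimum,
so there is at most one critical point. Hence $\xi$ tends monotonically to a
limit $\xi_-$ as $N\to-\infty$, and $\xi_-\neq-\infty$ by Eq.~(\ref{blow}).
It follows that $F$ has a finite limit $F_-$. The identity
\begin{equation}
\xi'(N)=e^{r(N-N_1)}\xi'(N_1)-\int_N^{N_1}e^{r(N-\tilde N)}F\,d\tilde N
\end{equation}
then shows that $\xi'\to-F_-/r$.

If $\xi_-=+\infty$, then $x\to x_*-y_*/r=-\sigma/2$. This gives $a\to\infty$
as $t\to0$, which is excluded. So $\xi_-$ is finite, which forces $F_-=0$ and
$(\xi,\xi')\to(0,0)$. The origin is a saddle, with exponents given by
$\omega^2-r\omega-3y_*=0$. Its unstable manifold has exactly two branches.
One enters the quadrant $\xi,\xi'<0$ and the other the quadrant
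$\xi,\xi'>0$. Both quadrants are forward invariant under Eq.~(\ref{xi}).

On the negative branch $\xi''<0$, so $\xi$ decreases without bound. By
Eq.~(\ref{blow}) it reaches $-\infty$ at a finite time, where $a\to0$.

On the positive branch $0<F<3y_*$, so the solution exists for all $N$. Since
$(e^{-rN}\xi')'=e^{-rN}F$, the quantity $e^{-rN}\xi'$ increases to a finite
positive limit. Thus $x$ increases strictly and grows as $t^r$, while $y$
decreases strictly to zero. From Eqs.~(\ref{xy}),
\begin{equation}
-qx^2=x'-x+x^2=x^2+\frac\sigma2x+\frac{r\sigma}{2}-y .
\end{equation}
The right-hand side increases strictly from $x_*(x_*-1)<0$ to $+\infty$.
Therefore $q$ changes sign exactly once, and $q\to-1$. The
coupling~(\ref{lam}) is
\begin{equation}
\kappa\lambda=\frac{3-2\eta}{12-6\eta},\qquad
\eta=\frac{y}{(x+\sigma/2)^2}.
\end{equation}
Here $\eta$ decreases from $3(2+\sigma)/(4+\sigma)<2$ to zero. Hence
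$\kappa\lambda$ is finite throughout, and increases from
$-\sigma/(4-2\sigma)$ to $1/4$.

In summary, \emph{up to rescalings of $t$ and $a$, there are exactly three
flat big-bang solutions with $G\propto t^{-\sigma}$: $i$) the power law
$a\propto t^{(2-\sigma)/3}$; $ii$) a universe that starts on this power law
and recollapses; and $iii$) a universe that starts on it, expands forever,
and passes exactly once from deceleration to acceleration.}

For $\sigma=1$, the first is Dirac's universe $a\propto t^{1/3}$, with
$\kappa\lambda=-1/2$. In the third, $Gt$ is constant at all times, the source
is dust of positive density, $q$ starts at $2$ and tends to $-1$, and
$\kappa\lambda$ runs from $-1/2$ to $1/4$. At late times $\ln a$ grows as
$t^{3/2}$, while $h$ tends to a positive constant. The time of the transition
is a free constant of integration.

\section{Concluding remarks}\label{sec6}

The link between Dirac's hypothesis and cosmic acceleration proposed in
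Ref.~\cite{src} cannot hold for dust if $G$ is the Newtonian
coefficient~(\ref{GN}) and is positive. It holds in a stronger form when $G$
is defined by Dirac's number. Among the laws~(\ref{law}), well-posedness at
short wavelengths selects, for uniform initial data, a coupling
$\lambda R=V(\tau)$. This coupling has an action and suppresses the variation
of $G$ in dense matter. It realizes every decreasing profile and, starting
from $\lambda=0$, turns any decrease of $G$ into acceleration. It also
continues Dirac's own cosmology into an accelerating one, with
$G\propto t^{-1}$ exactly.

These results have definite limits. The term $V$ gravitates as a vacuum
energy; the theory generates it from the decrease of $G$, but does not predict
its size. The common scaling of all rest masses is a postulate, and we have
given no particle physics model for it. The classification in
Sect.~\ref{sec3} does not cover laws that contain derivatives of the state,
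such as the one in Ref.~\cite{ces}, or matter with pressure. The stability
analysis is linear. Eq.~(\ref{screen}) enhances the loss of mass in voids,
where $m$ may reach zero and the description then fails; negative densities
are a known concern for mimetic dust~\cite{chai}. Finally, we have made no
fit to data. A strict $t^{-1}$ law extending to the early universe conflicts
with nucleosynthesis bounds~\cite{uzan}, so the profiles with a small total
variation in Sect.~\ref{sec4} are the realistic candidates. They predict that
${\rm LN}_1$ depends on the density history of matter, which offers a way to
test them.

\begin{thebibliography}{99}
\bibitem{dir} Dirac P. A. M., \textit{Nature} \textbf{139} (1937), 323;
\textit{Proc. Roy. Soc. London A} \textbf{165} (1938), 199.
\bibitem{dicke} Dicke R. H., \textit{Phys. Rev.} \textbf{125} (1962), 2163.
\bibitem{dir73} Dirac P. A. M., \textit{Proc. Roy. Soc. London A}
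\textbf{333} (1973), 403; Canuto V., Adams P. J., Hsieh S. H., Tsiang E.,
\textit{Phys. Rev. D} \textbf{16} (1977), 1643.
\bibitem{uzan} Uzan J. P., arXiv:2410.07281.
\bibitem{ras} Rastall P., \textit{Phys. Rev. D} \textbf{6} (1972), 3357.
\bibitem{mor1} Moradpour H. et al., \textit{Eur. Phys. J. C} \textbf{77}
(2017), 259.
\bibitem{src} Moradpour H., Shabani H., Ziaie A. H., Sharma U. K.,
\textit{Non-minimal coupling inspires the Dirac cosmological model},
arXiv:2107.12141.
\bibitem{shab} Shabani H., \textit{J. Res. Many-body Syst.} \textbf{13},
no.~1 (2023), doi:10.22055/jrmbs.2023.18130.
\bibitem{shao} Shao C. G. et al., arXiv:gr-qc/0508030.
\bibitem{vis} Visser M., \textit{Phys. Lett. B} \textbf{782} (2018), 83;
Golovnev A., arXiv:2311.00131.
\bibitem{nog} Nogales J. A. C., Burgoa Rosso K.-L., Alvarenga M. H.,
arXiv:2606.09819.
\bibitem{jos} Josset T., Perez A., Sudarsky D., \textit{Phys. Rev. Lett.}
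\textbf{118} (2017), 021102; Perez A., Sudarsky D., \textit{Phys. Rev. Lett.}
\textbf{122} (2019), 221302.
\bibitem{fri} Fritzsch H., Sol\`a J., \textit{Class. Quantum Grav.}
\textbf{29} (2012), 215002.
\bibitem{green} Greenberger D. M., \textit{J. Math. Phys.} \textbf{11}
(1970), 2329; Brown J. D., Kucha\v{r} K. V., \textit{Phys. Rev. D}
\textbf{51} (1995), 5600.
\bibitem{mag} Magueijo J., arXiv:2306.08390.
\bibitem{lim} Lim E. A., Sawicki I., Vikman A., \textit{J. Cosmol. Astropart.
Phys.} \textbf{05} (2010), 012.
\bibitem{cmv} Chamseddine A. H., Mukhanov V., Vikman A., arXiv:1403.3961.
\bibitem{wands} Wands D., De-Santiago J., Wang Y., \textit{Class. Quantum
Grav.} \textbf{29} (2012), 145017.
\bibitem{bor} Borges H. A., Wands D., arXiv:1709.08933.
\bibitem{ces} de Cesare M., Wilson-Ewing E., arXiv:2112.12701.
\bibitem{gom} G\'omez G., Palma G., Cruz N., arXiv:2609.00201.
\bibitem{pai} Paiva J. A. P., Fabris J. C., Zanchin V. T., arXiv:2606.27761;
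Kluso\v{n} J., arXiv:2611.00136.
\bibitem{bard} Bardeen J. M., \textit{Phys. Rev. D} \textbf{22} (1980), 1882;
Lyth D. H., Mukherjee M., \textit{Phys. Rev. D} \textbf{38} (1988), 485.
\bibitem{llr} Hofmann F., M\"uller J., \textit{Class. Quantum Grav.}
\textbf{35} (2018), 035015.
\bibitem{chai} Chaichian M., Kluso\v{n} J., Oksanen M., Tureanu A.,
arXiv:1404.4008.
\end{thebibliography}
\end{document}
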